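\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\title{Smoothing Spline Penalized Likelihood Is Efficient\\ under Finite Fisher Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Penalized likelihood estimates the Euclidean parameter and the unknown function of a semiparametric density model in a single optimization. Its existing theory requires a smooth log density, usually on a bounded domain. We show that in location-scale models neither requirement is needed. These models include multiple sample transformation models and linear, nonlinear and heteroscedastic regression. We prove that the joint minimizer of the cubic smoothing spline penalized likelihood is asymptotically normal and efficient at every error density with finite Fisher information and a moment of order greater than four. The density may vanish on intervals, its logarithm may have infinite penalty, and the smoothing parameter may tend to zero arbitrarily slowly. The penalized likelihood ratio has a chi-square limit, and the fitted density gives consistent standard errors. When the penalty of the true log density is finite, the same fit attains the optimal Hellinger rate on the whole real line. The proofs rest on two inequalities that the spline fit satisfies for every data set and every smoothing parameter.
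\end{abstract}

\section{Introduction}
A semiparametric density model describes the features of interest by a parameter $\theta$ and leaves the rest of the distribution to an unknown function $h$. Shi, Yu, Liu and Wang (2019) brought many such models into one smoothing spline framework, in which $(\theta,h)$ is estimated by minimizing a penalized likelihood. Their theory bounds the error of $\hat\theta$ by the nonparametric rate, which is at best $n^{-2/5}$ for cubic splines. It leaves open whether $\hat\theta$ is root-$n$ consistent, whether it is efficient, and how to form confidence sets. Moreover, their assumptions fail in the two sample location-scale model on the real line, one of their principal examples (Remark~\ref{r:compare}).

We answer these questions for independent observations from the general location-scale model
\begin{equation}\label{model}
X_i=\mu_i(\theta_0)+\sigma_i(\theta_0)Z_i,\qquad i=1,\ldots,n,
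\end{equation}
where $\mu_i$ and $\sigma_i>0$ are known functions on $\Theta\subset\R^d$, and the $Z_i$ are iid with an unknown density $f$ on $\R$. The two sample model of Potgieter and Lombard (2012) has $(\mu_i,\sigma_i)=(0,1)$ in the first sample and $(\mu_i,\sigma_i)=\theta$ in the second. Linear regression has $\mu_i=x_i^T\theta$ and $\sigma_i=1$. Any number of samples, nonlinear means and parametric variance functions are also allowed.

Efficient estimation in such models goes back to Stein (1956). Efficient estimators were constructed for various cases by Beran (1974), Stone (1975), Bickel (1982), Park (1990) and Schick (1993), under essentially no condition beyond finite Fisher information. These constructions correct a preliminary estimator with a separately estimated score function, using devices such as truncation, discretization or sample splitting. Spline estimators of the score were studied by Cox (1985) and Jin (1992). Much less is known about estimators that simply maximize a likelihood. The theory of penalized and sieve likelihood in Shen (1997), Mammen and van de Geer (1997), Ding and Nan (2011) and Cheng and Shang (2015) uses smoothness of the nuisance function to estimate it at a sufficiently fast rate. For maximum likelihood with log-concave errors, D\"umbgen, Samworth and Schuhmacher (2011) proved consistency in regression. In the symmetric location model, Laha (2021) obtained a convergence rate for the log-concave maximum likelihood estimator, and efficiency for one-step estimators.

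There is a related gap for the nonparametric component. Silverman (1982) proposed penalizing a derivative of the log density. The rates in that paper, in Cox and O'Sullivan (1990) and in Huang and Su (2021) concern densities bounded away from zero on a bounded domain. Gu and Qiu (1993) allow general domains, but assume that the estimate lies in a set of densities with uniformly equivalent variance functionals. Eggermont and LaRiccia (1999) treat the real line with a different penalty, on the square root of the density.

We prove that the cubic spline penalized likelihood estimator in model \eqref{model} is efficient whenever
\[
\int(1+x^2)\frac{f'^2}{f}<\infty\quad\text{and}\quad \E|Z_1|^\kappa<\infty\ \text{ for some }\kappa>4
\]
(Theorem~\ref{t:eff}). The first condition says only that the Fisher information for location and scale is finite. We know of no earlier efficiency theorem for a joint likelihood maximizer in these models under this condition. No rate for the density estimate is used, and no undersmoothing is required. If the true log density has finite penalty, the same fit also attains the squared Hellinger rate $n^{-4/5}$ on the real line (Theorem~\ref{t:rate}). Our results are specific to the cubic penalty and to a compact $\Theta$, and we do not claim that the moment condition is necessary.

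Section~\ref{s:not} fixes notation, and Section~\ref{s:est} defines the estimator. Section~\ref{s:theory} contains the asymptotic theory. Proofs of auxiliary results and of Theorem~\ref{t:rate} are in the Appendix.

\section{Some notations}\label{s:not}
Let $\CH$ be the space of continuously differentiable $h$ on $\R$ with $h'$ locally absolutely continuous and $J(h)=\int h''^2<\infty$. Put $w(x)=1+x^2$ and $\jx=w(x)^{1/2}$. We write $\norm{\varphi}^2=\int\varphi^2$ and $\norm{\varphi}_w^2=\int w\varphi^2$, and $Q\varphi=\int\varphi\,dQ$ for a measure $Q$. A density is identified with its measure. For densities $p$ and $q$, let $H(p,q)=\norm{\sqrt p-\sqrt q}$ and $\KL(p,q)=\int p\log(p/q)$. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $n$, $\lambda$ and the data. Probabilities are outer probabilities where necessary.

For an absolutely continuous density $p$, let $I_w(p)=\int_{p>0}wp'^2/p$. If this is finite, then $p$ is bounded, $\sqrt p$ is locally absolutely continuous, $(\sqrt p)'=0$ almost everywhere on $\{p=0\}$, and $I_w(p)=4\norm{(\sqrt p)'}_w^2$. For the true density we write
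\[
s=(f'/f)1_{\{f>0\}},\qquad \ell(x)=(s(x),\,1+xs(x))^T,\qquad \CI=\E\,\ell(Z_1)\ell(Z_1)^T .
\]
If $I_w(f)<\infty$, then $\E\ell(Z_1)=0$. Also $\CI$ is positive definite, since $(a+bx)f(x)$ cannot be constant unless $a=b=0$.

\section{Penalized likelihood estimation}\label{s:est}
Let $\bar\sigma(\theta)=\{\prod_i\sigma_i(\theta)\}^{1/n}$. The estimator $(\hat\theta,\hat h)$ is any global minimizer over $\Theta\times\CH$ of
\begin{equation}\label{PL}
L_{n,\lambda}(\theta,h)=-\frac1n\sum_{i=1}^n\Big\{h\Big(\frac{X_i-\mu_i(\theta)}{\sigma_i(\theta)}\Big)-\log\sigma_i(\theta)\Big\}+\log\int e^h+\frac{\lambda}{2\bar\sigma(\theta)^3}J(h),
\end{equation}
and $\hat f=e^{\hat h}/\int e^{\hat h}$. This is the criterion of Shi et al.\ (2019) with two changes. Observations, rather than samples, have equal weight. The factor $\bar\sigma^{-3}$ measures roughness on the average scale of the data. Without that factor, the estimating equation for a scale parameter would contain a term proportional to $\lambda J(\hat h)$, which need not be $o_p(n^{-1/2})$.

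\subsection{The spline fit of a discrete distribution}
Let $Q$ be a probability measure with finite support. Its \emph{spline fit} is the minimizer $g$ of $-Qg+\lambda J(g)/2$ over $g\in\CH$ with $\int e^g=1$. Throughout, we write
\[
q=e^g,\qquad v=g'',\qquad S=\sup|g'| .
\]

\begin{lemma}\label{l:exist}
The spline fit exists and is unique. The function $v$ is Lipschitz, and $\lambda v''=Q-q$ as distributions. Outside the convex hull of the support of $Q$ we have $v<0$. The functions $q$, $v$ and $v'$ decay exponentially, and $g'$ has finite limits $g'(+\infty)<0<g'(-\infty)$.
\end{lemma}

Consequently, if $\varphi$ is locally absolutely continuous and $\varphi'$ has polynomial growth, then
\begin{equation}\label{euler}
Q\varphi-\int\varphi q=-\lambda\int\varphi'v'.
\end{equation}

\subsection{The profile likelihood}\label{s:profile}
For the analysis we center the residuals. Write $\{X_i-\mu_i(\theta)\}/\sigma_i(\theta)=b_i^0+e^{\tau_i^0}Z_i$, where $b_i^0=\{\mu_i(\theta_0)-\mu_i(\theta)\}/\sigma_i(\theta)$ and $\tau_i^0=\log\{\sigma_i(\theta_0)/\sigma_i(\theta)\}$. Let $\bar b$ and $\bar\tau$ be their averages over $i$, and put
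\[
b_i=e^{-\bar\tau}(b_i^0-\bar b),\qquad\tau_i=\tau_i^0-\bar\tau,\qquad\beta_i=(b_i,\tau_i)^T,\qquad T_iz=b_i+e^{\tau_i}z .
\]
These are nonrandom functions of $\theta$, with $\sum_i\beta_i=0$ and $\beta_i(\theta_0)=0$. Let $f_i$ be the density of $T_iZ_i$, and set
\[
Q_\theta=\frac1n\sum_i\delta_{T_iZ_i},\qquad p_\theta=\frac1n\sum_if_i .
\]
The substitution $g(x)=h(\bar b+e^{\bar\tau}x)+\bar\tau$ turns \eqref{PL} into
\[
-Q_\theta g+\log\int e^g+\frac{\lambda}{2\bar\sigma(\theta_0)^3}J(g)+\log\bar\sigma(\theta_0).
\]
Under our assumptions $\bar\sigma(\theta_0)$ is bounded away from zero and infinity, and we absorb it into $\lambda$. If $g_\theta$ denotes the spline fit of $Q_\theta$, then $\hat\theta$ maximizes
\[
M_n(\theta)=Q_\theta g_\theta-\lambda J(g_\theta)/2 .
\]

\section{Joint asymptotic theory}\label{s:theory}

\subsection{Outline of the proof of efficiency}
The estimating equation for $\theta$ involves the fitted score $g'$ at the residuals. The main task is to show that $g'$ converges to $s$ in mean square. Equation \eqref{euler} controls $g'^2$ under the \emph{fitted} density. However, residuals can lie where the fitted density is exponentially small, so this says nothing directly about $g'^2$ under the \emph{data}. Section~\ref{s:ineq} passes from one to the other without comparing the two distributions. It uses only the inequality $\lambda v''\ge-q$, which holds because $Q$ is nonnegative. Section~\ref{s:score} deduces convergence of the score. Section~\ref{s:lin} linearizes the estimating equation. The smoothing bias cancels there because $\sum_i\beta_i=0$. The main results follow in Section~\ref{s:main}.

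\subsection{Assumptions}
\begin{assumption}\label{a:f}
$f$ is absolutely continuous, $I_w(f)<\infty$, and $\E|Z_1|^\kappa<\infty$ for some $\kappa>4$.
\end{assumption}
\begin{assumption}\label{a:smooth}
$\Theta$ is compact and convex, with $\theta_0$ in its interior. The functions $\mu_i$ and $\log\sigma_i$ and their derivatives up to order three are bounded on $\Theta$, uniformly in $i$ and $n$.
\end{assumption}
\begin{assumption}\label{a:id}
There is $c>0$ such that $n^{-1}\sum_i|\beta_i(\theta)|^2\ge c|\theta-\theta_0|^2$ for all $\theta\in\Theta$ and all large $n$.
\end{assumption}
\begin{assumption}\label{a:lam}
$\lambda=\lambda_n$ is nonrandom, $\lambda\to0$, and $n\lambda^{7/6}/\log n\to\infty$.
\end{assumption}

We put $\alpha=(\kappa-1)/2$, so that $\alpha>3/2$. Let $A_i$ be the $d\times2$ matrix with columns $\sigma_i^{-1}\nabla\mu_i$ and $\nabla\log\sigma_i$, evaluated at $\theta_0$. Define
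\[
C_i=A_i-\frac1n\sum_jA_j,\qquad \CI_n=\frac1n\sum_iC_i\,\CI\,C_i^T,\qquad \Delta_n=-\frac1n\sum_iC_i\,\ell(Z_i).
\]
Then $\beta_i(\theta)=-C_i^T(\theta-\theta_0)+O(|\theta-\theta_0|^2)$, so the eigenvalues of $\CI_n$ are bounded away from zero and infinity.

\begin{remark}\label{r:compare}\rm
(i) Suppose $f$ were known up to location and scale. The score of observation $i$ would be $-A_i\ell(Z_i)$ for $\theta$, and $-\ell(Z_i)$ for the two nuisance parameters. Hence $n\Delta_n$ is the efficient score and $n\CI_n$ the efficient information in this parametric submodel. An estimator with $\hat\theta-\theta_0=\CI_n^{-1}\Delta_n+o_p(n^{-1/2})$ is therefore efficient.

(ii) Assumption~\ref{a:id} says that a change of $\theta$ cannot be absorbed into $f$. It holds in the multiple sample model if each sample contains a nonvanishing fraction of the data. It holds in linear regression if the covariance matrix of the $x_i$ is bounded below, the intercept being part of $f$.

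(iii) Shi et al.\ (2019) assume that $J(\log f)<\infty$ and that the negative log likelihood is convex. They also assume that the model is three times Fr\'echet differentiable, and that variances are uniformly equivalent on a neighborhood of the truth containing the estimator. In model \eqref{model}, differentiating three times in $\theta$ requires $h'''$. Moreover, an arbitrarily small linear perturbation of $h$ changes the density by an unbounded factor. Assumption~\ref{a:f} covers the normal, Laplace and Gumbel densities, none of which has $\log f\in\CH$. It also covers densities with bounded or disconnected support.
\end{remark}

\subsection{Two inequalities for the spline fit}\label{s:ineq}
In this subsection $Q$ and $\lambda>0$ are arbitrary, and all constants are absolute.

\begin{lemma}\label{l:slope}
Let $M=\sup q$. Then $\lambda S^4\le32^4M$. In particular, $S\lesssim\lambda^{-1/3}$.
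\end{lemma}

\begin{proof}
The second claim follows from the first, since $1=\int q\ge2M/S$. Suppose that $\lambda S^4>32^4M$. By reflection we may assume that $S=g'(x_0)$ for some $x_0\in[-\infty,\infty)$. Then $v(x_0)=0$ and $k=-v'(x_0+)\ge0$. If $x_0=-\infty$, the terms containing $k$ below are read as zero. Put
\[
r(x)=\frac1{2\lambda}\Big|\int_{x_0}^x(x-y)^2q(y)\,dy\Big|.
\]
Taylor's formula and $\lambda v''=Q-q$ give
\begin{align}
g'(x)&\ge S-\tfrac k2(x-x_0)^2-r(x),&&x>x_0,\label{right}\\
g'(x)-r(x)&=S-\tfrac k2(x-x_0)^2-\frac1{2\lambda}\int_{[x,x_0]}(x-y)^2\,dQ(y),&&x<x_0.\label{left}
\end{align}

Let $x_1$ be the first point after $x_0$ at which $g'=S/2$. On $(x_0,x_1)$ we have $q(y)\le Me^{-S(x_1-y)/2}$, so $r(x_1)\le8M/(\lambda S^3)\le S/4$. By \eqref{right}, $x_0$ is finite, and $a=x_1-x_0$ satisfies $ka^2/2\ge S/4$. Also $q(x_0)\le Me^{-Sa/2}$.

Since $g'\ge-S$, equation \eqref{left} gives $r(x_0-4a)\ge2S$. So there is $x_2\in(x_0-4a,x_0)$ with $r(x_2)=S/32$, and $r\le S/32$ on $[x_2,x_0]$. By \eqref{left}, $g'-r$ is nondecreasing on this interval. On the initial part, where $g'-r\le-S/16$, we have $g'\le-S/32$, and hence
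\begin{equation}\label{decay}
q(y)\le Me^{-S(y-x_2)/32}.
\end{equation}
On the remaining part $g'\ge-S/16$, so $q(y)\le q(x_0)e^{Sa/4}\le Me^{-Sa/4}$. As $y-x_2\le4a$, \eqref{decay} holds there too. Thus $S/32=r(x_2)\le32^3M/(\lambda S^3)$, a contradiction.
\end{proof}

Next define $\bar S=1+S$ and
\[
A=\int wg'^2q=I_w(q),\qquad B=\lambda\int wv'^2,\qquad W=\lambda\int w|v|^3,\qquad \Xi=\lambda\bar S\int\jx v^2 .
\]
Take $\varphi=(wg')'$ in \eqref{euler}, so that $\varphi'=wv'+4xv+2g'$. Integration by parts gives
\begin{equation}\label{id1}
A+B=-Q\{(wg')'\}+4\lambda J(g).
\end{equation}
With $\varphi=wg'^2$ we obtain in the same way
\[
Q(wg'^2)-A=\lambda\int wv^3+6\lambda\int xg'v^2+\tfrac23\lambda\{g'(+\infty)^3-g'(-\infty)^3\}.
\]
The last term is negative. Writing $v_\pm$ for the positive and negative parts of $v$, we get
\begin{equation}\label{id2}
Q(wg'^2)+\lambda\int wv_-^3\le A+\lambda\int wv_+^3+6\Xi .
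\end{equation}
The next lemma bounds the cubic term on the right.

\begin{lemma}\label{l:cubic}
For every $K\ge0$,
\[
\lambda\int wv_+^3\lesssim\Xi+KB+\int_{\{\jx g'^2\ge K/8\}}wg'^2q .
\]
\end{lemma}

\begin{proof}
The set $\{v>0\}$ is bounded, and $g$ is strictly convex on each of its components. For $0<t<v(x)$, let $I_t(x)$ be the component of $\{v>t\}$ containing $x$. Let $\rho_t(x)$ be the length of $\{y\in I_t(x):g(y)\le g(x)\}$, and put $\rho_t(x)=0$ for $t\ge v(x)$. Then $\rho_t(x)$ is nonincreasing in $t$.

\emph{Step 1: a lower bound for the slope.} Within the component of $\{v>0\}$ containing $x$, the set $\{g\le g(x)\}$ is an interval with endpoints $x$ and $\bar x$. Say $\bar x>x$. The opposite case is symmetric, and if $\bar x=x$ then $\rho_t(x)=0$. Since $g(\bar x)\le g(x)$,
\[
|g'(x)|(\bar x-x)\ge\int_x^{\bar x}(\bar x-y)v(y)\,dy\ge\int_0^\infty\!\!\int_x^{x+\rho_t(x)}(\bar x-y)\,dy\,dt\ge\frac{\bar x-x}2\int_0^\infty\rho_t(x)\,dt .
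\]
By monotonicity in $t$, it follows that
\begin{equation}\label{rho}
|g'(x)|\ge\tfrac12t\rho_t(x),\qquad g'(x)^2\ge\tfrac12\int_0^\infty t\rho_t(x)^2\,dt .
\end{equation}

\emph{Step 2: one level interval.} Let $I=(a,b)$ be a component of $\{v>t\}$, and let $I^+=\{x\in I:\rho_t(x)\ge|I|/2\}$. This is the half of $I$ on which $q$ is larger. As $v-t$ vanishes at $a$ and $b$, and $Q\ge0$,
\begin{equation}\label{green}
\lambda\int_I(v-t)=\int_I\tfrac12(x-a)(b-x)\,(q-Q)(dx)\le\frac{|I|^2}8\int_Iq\le\int_{I^+}\rho_t^2\,q .
\end{equation}

\emph{Step 3: summation over levels.} The points $y$ with $v(y)\le16\bar S/\jy$ contribute at most $16\Xi$ to $\lambda\int wv_+^3$. Call a component $I$ of $\{v>t\}$ relevant if it contains a point $y$ with $v(y)>16\bar S/\jy$ and $2t\le v(y)\le4t$. For such $I$, we have $t|I|\le\int_Iv\le2S$, so $|I|\le\jy/2$. Hence $w$ varies by a bounded factor on $I$, and $\jx t\ge2$ on $I$. Put $w_I=\inf_Iw$. Since $v^3\lesssim\int_{v/4}^{v/2}t^2dt$, the other points contribute at most a constant times
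\begin{equation}\label{levels}
\int_0^\infty\sum_{I\text{ relevant}}w_I\,\lambda t^2\,|I\cap\{v\ge2t\}|\,dt .
\end{equation}

Suppose first that $t|I|^2\le K$. As $v$ climbs from $t$ to $2t$ inside $I$, we have $\int_{I\cap\{t<v<2t\}}v'^2\ge t^2/|I|\ge t^3|I|/K$. These intervals contribute to \eqref{levels} at most
\[
K\lambda\int_0^\infty\frac1t\int_{\{t<v<2t\}}wv'^2\,dx\,dt\le KB\log2 .
\]
Suppose next that $t|I|^2>K$. By \eqref{green}, the summand is at most $\int_{I^+}w\,t\rho_t^2\,q$. By the first part of \eqref{rho}, $\jx g'^2\ge\jx t^2|I|^2/16\ge K/8$ on $I^+$. Summing over $I$, integrating in $t$ and using the second part of \eqref{rho} completes the proof.
\end{proof}

\subsection{Convergence of the fitted score}\label{s:score}
The following theorem is deterministic. We suppress the index of the sequences.

\begin{theorem}\label{t:score}
Let $I_w(f)<\infty$, $\alpha>3/2$ and $\lambda\to0$. Let $p$ be a sequence of absolutely continuous densities with $p\to f$ in $L^1$ and $\limsup I_w(p)\le I_w(f)$. Let $Q$ be a sequence of finitely supported probability measures. Suppose that the fourth moments of $Q$ and $p$ are bounded, and that
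\begin{equation}\label{close}
\Big|Q\varphi-\int\varphi p\Big|\le\delta\,\norm{\jx^{-\alpha}\varphi'},\qquad\delta=o(\lambda^{7/12}),
\end{equation}
for all locally absolutely continuous $\varphi$ of at most quadratic growth. Then the spline fits of $Q$ satisfy:
\begin{enumerate}
\item[(i)] $q\to f$ in $L^1$ and locally uniformly, and $\norm{(\sqrt q)'-(\sqrt f)'}_w\to0$;
\item[(ii)] $\int wg'^2p\to I_w(f)$ and $\int wg'p'\to I_w(f)$;
\item[(iii)] $Q\{w(g'-\phi)^2\}-\int w(g'-\phi)^2p\to0$ for each $\phi\in C_c^\infty(\R)$;
\item[(iv)] $B+W\to0$, $\sup q=O(1)$, $S=O(\lambda^{-1/4})$ and $\norm v=O(\lambda^{-1/3})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\CE=1+A+B+W$.

\emph{Step 1: the error terms are $o(\CE)$.} We have $\sup q\le\int|g'|q\le A^{1/2}$. By Lemma~\ref{l:slope}, and by H\"older's inequality with $\alpha>3/2$,
\begin{equation}\label{norms}
\bar S\lesssim\lambda^{-1/4}\CE^{1/8},\qquad\norm v+\norm{\jx^{2-\alpha}v}\lesssim(\CE/\lambda)^{1/3}.
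\end{equation}
Let $R=\lambda^{-1/2}$. H\"older's inequality also gives
\[
\int_{|x|\le2R}\jx v^2\lesssim(W/\lambda)^{2/3}\log^{1/3}(1/\lambda).
\]
By \eqref{euler}, $v=V_Q-V_q$, where $V_Q(x)=\lambda^{-1}\int(y-x)_+\,dQ(y)$ and $V_q$ is defined likewise. Both functions are nonnegative and nonincreasing. The fourth moment bound gives $\int_R^\infty V_Q\lesssim1$. Since $|\int_R^\infty v|\le2S$, we get $\int_R^\infty(V_Q+V_q)\lesssim\bar S$. By monotonicity, $x\{V_Q(x)+V_q(x)\}\lesssim\bar S$ for $x\ge2R$. Therefore $\int_{2R}^\infty\jx v^2\lesssim\bar S^2$, and the left tail is treated in the same way. Thus
\[
\lambda J(g)\le\Xi\lesssim\lambda^{1/12}\log^{1/3}(1/\lambda)\,\CE^{19/24}+\lambda^{1/4}\CE^{3/8}=o(\CE).
\]
For $\varphi=(wg')'$ we have $\norm{\jx^{-\alpha}\varphi'}\lesssim S+\norm v+\norm{v'}_w\lesssim(\CE/\lambda)^{1/2}$. For $\varphi=w(g'-\phi)^2$, with $\phi\in C_c^\infty$ fixed and possibly zero,
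\[
\norm{\jx^{-\alpha}\varphi'}\lesssim\bar S^2+\bar S\norm{\jx^{2-\alpha}v}\lesssim\lambda^{-7/12}\CE^{1/2}.
\]
In both cases \eqref{close} allows us to replace $Q$ by $p$ at a cost of $o(\CE)$.

\emph{Step 2: $\CE$ is bounded.} Let $\Gamma=\int wg'^2p$. From \eqref{id1} and integration by parts,
\begin{equation}\label{energy}
A+B=\int wg'p'+o(\CE)\le\{I_w(p)\Gamma\}^{1/2}+o(\CE).
\end{equation}
From \eqref{id2} and Lemma~\ref{l:cubic} with $K=0$, we get $\Gamma+W\lesssim A+o(\CE)$. Together these give $\CE\lesssim1+\CE^{1/2}+o(\CE)$. So $\CE$ and $\Gamma$ are bounded, and all error terms tend to zero. This proves (iii) and the last three claims of (iv).

\emph{Step 3: convergence of the density.} For $\phi\in C_c^\infty$ we have $Q\phi-\int\phi q=\lambda\int\phi''v\to0$. So $q\to f$ as distributions. Since $A$ is bounded, the functions $\sqrt q$ are bounded and equicontinuous. Hence $q\to f$ locally uniformly and, by Scheff\'e's lemma, in $L^1$. Also $(\sqrt q)'\to(\sqrt f)'$ weakly in $L^2(w)$, so $\liminf A\ge I_w(f)$. The same reasoning applies to $p$. There the hypothesis on $I_w(p)$ makes the convergence of $(\sqrt p)'$ strong.

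Now $\int wg'p'$ is the $L^2(w)$ inner product of the bounded sequence $g'\sqrt p$ with $2(\sqrt p)'$, which tends to $s\sqrt f$. This limit is approximated in norm by its restrictions to compact subsets of $\{f>0\}$. On such a subset, $g'\sqrt p=2(\sqrt q)'(p/q)^{1/2}$ converges weakly to $s\sqrt f$, because $p/q\to1$ uniformly. Therefore $\int wg'p'\to I_w(f)$. By \eqref{energy}, $A\to I_w(f)$ and $B\to0$. Convergence of norms upgrades the weak convergence and proves (i).

\emph{Step 4: convergence of the score.} By (i), $wg'^2q\to ws^2f$ in $L^1$, and $g'\to s$ locally in measure on $\{f>0\}$. Lemma~\ref{l:cubic} gives
\[
\limsup\lambda\int wv_+^3\lesssim\int_{\{\jx s^2\ge K/16\}}ws^2f ,
\]
and the right side vanishes as $K\to\infty$. Then \eqref{id2} yields $\limsup(\Gamma+W)\le I_w(f)$. On the other hand, \eqref{energy} gives $\liminf\Gamma\ge I_w(f)$. So $\Gamma\to I_w(f)$ and $W\to0$.
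\end{proof}

\subsection{Linear approximation}\label{s:lin}
Assumptions~\ref{a:f} to~\ref{a:lam} are in force from now on. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{l:emp}
Let $c_i(\theta)$ be nonrandom, uniformly bounded and uniformly Lipschitz, and put $\nu_\theta=n^{-1}\sum_ic_i(\theta)(\delta_{T_iZ_i}-f_i)$. The following bounds hold simultaneously for all $\theta\in\Theta$, all locally absolutely continuous $\varphi$ of at most quadratic growth, and all intervals $I$:
\begin{align}
|\nu_\theta\varphi|&\le O_p(n^{-1/2})\,\norm{\jx^{-\alpha}\varphi'},\label{e1}\\
|\nu_\theta(I)|&\le O_p(\log n)\,\big[\{p_\theta(I)/n\}^{1/2}+1/n\big].\label{e2}
\end{align}
\end{lemma}

\begin{lemma}\label{l:cons}
$M_n$ is Lipschitz on $\Theta$, so $\hat\theta$ exists. Moreover, $\hat\theta\to\theta_0$ in probability.
\end{lemma}

Let $\theta=\theta_n$ be any random sequence that tends to $\theta_0$ in probability, and put $r=|\theta-\theta_0|+n^{-1/2}$. Translations and dilations act continuously on $L^2$ and on $L^2(w)$. Hence, uniformly in $i$,
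\begin{equation}\label{dqm}
\norm{2(\sqrt{f_i})'-s\sqrt f}_w=o_p(1),\qquad\norm{\sqrt{f_i}-\sqrt f+\tfrac12\beta_i^T\ell\sqrt f}=o_p(r).
\end{equation}
The second relation follows by integrating the derivative of $\sqrt{f_i}$ along the segment from $0$ to $\beta_i$. Convexity of $I_w$ gives $I_w(p_\theta)\le I_w(f)+o_p(1)$. By \eqref{e1} with $c_i=1$, the pair $(Q_\theta,p_\theta)$ satisfies the hypotheses of Theorem~\ref{t:score} in probability. Passing to almost surely convergent subsequences shows that its conclusions hold in probability. We use this both for $g_\theta$ and for $g_0:=g_{\theta_0}$.

For fixed $u\in\CH$, the gradient of $\theta\mapsto Q_\theta u$ is
\[
U_\theta(u)=\frac1n\sum_iD_i(\theta)\binom1{T_iZ_i}u'(T_iZ_i),\qquad D_i=[\,\nabla b_i-b_i\nabla\tau_i,\ \nabla\tau_i\,].
\]
We have $D_i(\theta_0)=-C_i$. Because $\sum_i\beta_i=0$, the average $\bar D$ of the $D_i$ has first column $O(|\theta-\theta_0|)$ and second column zero. Write $U_\theta=\bar U_\theta+G_\theta$, where
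\[
\bar U_\theta(u)=\frac1n\sum_iD_i(\theta)\int\binom1xu'f_i .
\]
Each coordinate of $G_\theta(u)$ is a sum of two terms $\nu_\theta(x^ku')$, $k=0,1$, of the form in Lemma~\ref{l:emp}. Finally, put $\norm u_*=J(u)^{1/2}+|u'(0)|$, so that $|u'(x)|\le\jx^{1/2}\norm u_*$.

\begin{lemma}\label{l:lin}
For every random sequence $\theta\to\theta_0$ in probability:
\begin{enumerate}
\item[(a)] $\bar U_\theta(g_\theta)=-\CI_n(\theta-\theta_0)+o_p(r)$;
\item[(b)] $G_\theta(g_\theta)=O_p(n^{-1/2}\lambda^{-1/6}\log n)$;
\item[(c)] $|(Q_\theta-Q_{\theta_0})u|\le O_p(r^2)\norm u_*$, uniformly in $u\in\CH$;
\item[(d)] $G_\theta(g_\theta)=\Delta_n+o_p(r)+O_p(n^{-1/2}r^2/\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g_\theta$ and $p=p_\theta$.

(a) By Theorem~\ref{t:score}(ii),
\[
\frac1n\sum_i\norm{g'\sqrt{f_i}-2(\sqrt{f_i})'}_w^2=\int wg'^2p-2\int wg'p'+\frac1n\sum_iI_w(f_i)=o_p(1).
\]
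With \eqref{dqm}, this gives $n^{-1}\sum_i\norm{g'\sqrt{f_i}-s\sqrt f}_w^2=o_p(1)$. In particular, $\int g'p\to\int sf=0$. Now
\[
\bar U_\theta(g)=\frac1{n^2}\sum_{i,j}(D_i-\bar D)\int\binom1xg'(f_i-f_j)+\bar D\int\binom1xg'p ,
\]
and the last term is $o_p(r)$. Factor $f_i-f_j=(\sqrt{f_i}+\sqrt{f_j})(\sqrt{f_i}-\sqrt{f_j})$, and apply \eqref{dqm} and the Cauchy--Schwarz inequality. Since $\int(1,x)^Ts\,\ell^Tf=\CI$, the double sum equals
\[
-\frac1{n^2}\sum_{i,j}(D_i-\bar D)\,\CI\,(\beta_i-\beta_j)+o_p(r)=-\CI_n(\theta-\theta_0)+o_p(r).
\]

(b) Let $R=\lambda^{-1/6}$. Take a smooth cutoff $\zeta$ that equals one on $[-R,R]$, vanishes outside $[-2R,2R]$, and has $|\zeta'|\lesssim1/R$. For $k=0,1$, split $x^kg'=\varphi+\psi$ with $\varphi=\zeta x^kg'$. Then $|\varphi'|+|\psi'|\lesssim S+\jx|v|$. H\"older's inequality gives $\int_{|x|>R}v^2\lesssim(W/\lambda)^{2/3}R^{-1}$. So by Theorem~\ref{t:score}(iv), $\norm{\jx^{-\alpha}\psi'}=O_p(\lambda^{-1/3}/R)$, and \eqref{e1} yields $\nu_\theta\psi=O_p(n^{-1/2}\lambda^{-1/6})$.

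Divide $[-2R,2R]$ into $N=\lceil\lambda^{-1/3}\rceil$ intervals of equal length on the scale $\arctan x$. These have bounded length, and $|I|\lesssim w(x)/N$ for $x\in I$. For any signed measure $\nu$,
\begin{equation}\label{cell}
\Big|\int_I\varphi\,d\nu\Big|\le\sup_{I'\subset I}|\nu(I')|\,\Big(\inf_I|\varphi|+\int_I|\varphi'|\Big),
\end{equation}
where $I'$ ranges over subintervals. By the Cauchy--Schwarz inequality,
\[
\sum_Ip(I)^{1/2}\Big(\inf_I|\varphi|+\int_I|\varphi'|\Big)\lesssim\Big(N\int\varphi^2p\Big)^{1/2}+\Big(\frac1N\int w^2p\Big)^{1/2}\norm{\jx^{-1}\varphi'}=O_p(\lambda^{-1/6}).
\]
Without the factors $p(I)^{1/2}$, the sum is at most a constant times $NRS+R^{3/2}\norm{\jx^{-1}\varphi'}=O_p(\lambda^{-3/4})$. Now (b) follows from \eqref{e2}, since $n^{-1/2}\lambda^{-7/12}\to0$.

(c) Let $\theta_t=\theta_0+t(\theta-\theta_0)$. Then $(Q_\theta-Q_{\theta_0})u=\int_0^1(\theta-\theta_0)^TU_{\theta_t}(u)\,dt$. By \eqref{e1},
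\begin{equation}\label{Gu}
\sup_{\vartheta\in\Theta}|G_\vartheta(u)|\le O_p(n^{-1/2})\norm u_* .
\end{equation}
Also $\bar U_{\theta_0}(u)=0$, because $\sum_iC_i=0$. Differentiating $\E\{\nabla(T_iZ_i)\,u'(T_iZ_i)\}$ along the segment gives
\[
|\bar U_{\theta_t}(u)|\lesssim r\sup_{i,\,\vartheta}\int(\jx|u'|+w|u''|)f_i\lesssim r\norm u_* .
\]
Here $\norm{wf_i}$ is bounded because $f$ is bounded and has a fourth moment.

(d) Put $u=g-g_0$. Subtracting the two equations \eqref{euler} with $\varphi=u$ gives
\[
\lambda J(u)+\int u(e^g-e^{g_0})=(Q_\theta-Q_{\theta_0})u ,
\]
and the integral is nonnegative. By Theorem~\ref{t:score}(i), $u\to0$ uniformly on a compact interval where $f>0$. The mean value theorem then gives $\norm u_*\lesssim J(u)^{1/2}+o_p(1)$. With (c) we obtain $\norm u_*=O_p(r^2/\lambda)+o_p(1)$. By \eqref{Gu},
\[
G_\theta(u)=O_p(n^{-1/2}r^2/\lambda)+o_p(r).
\]
Next, the derivative of $G_\vartheta(g_0)$ in $\vartheta$ is a finite sum of terms $\nu_\vartheta\varphi$, where $\varphi=x^kg_0'$ with $k\le1$, or $\varphi=x^kg_0''$ with $k\le2$. Each has $\norm{\jx^{-\alpha}\varphi'}=O_p(\lambda^{-1/2})$ by Theorem~\ref{t:score}(iv). Hence
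\[
G_\theta(g_0)-G_{\theta_0}(g_0)=O_p\{r(n\lambda)^{-1/2}\}=o_p(r).
\]
Finally, since $\sum_iC_i=0$,
\[
G_{\theta_0}(g_0)-\Delta_n=-\frac1n\sum_iC_i\,a(Z_i),\qquad a(z)=\binom1z\{g_0'(z)-s(z)\}.
\]
Condition on the order statistics of $Z_1,\ldots,Z_n$. Then $a$ is fixed, and the $Z_i$ are in uniformly random order. By the usual formulas for permutation statistics (H\'ajek and \v Sid\'ak, 1967), the right side has conditional mean zero and second moment $O(n^{-1})\,Q_{\theta_0}|a|^2$. Theorem~\ref{t:score}(ii) and (iii), together with the law of large numbers, give
\[
Q_{\theta_0}|a|^2\le4\int w(s-\phi)^2f+o_p(1)\qquad\text{for every }\phi\in C_c^\infty .
\]
Such $\phi$ are dense in $L^2(wf)$, so $Q_{\theta_0}|a|^2=o_p(1)$. Adding the three pieces proves (d).
\end{proof}

\subsection{Main results}\label{s:main}
\begin{theorem}\label{t:eff}
Under Assumptions~\ref{a:f} to~\ref{a:lam}, the following hold as $n\to\infty$.
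\begin{enumerate}
\item[(i)] $\hat\theta-\theta_0=\CI_n^{-1}\Delta_n+o_p(n^{-1/2})$. Hence $\hat\theta$ is efficient, and $(n\CI_n)^{1/2}(\hat\theta-\theta_0)$ converges in distribution to the standard normal law on $\R^d$.
\item[(ii)] $2n\{\min_hL_{n,\lambda}(\theta_0,h)-L_{n,\lambda}(\hat\theta,\hat h)\}$ converges in distribution to $\chi^2_d$.
\item[(iii)] $H(\hat f,f)+\norm{(\hat f^{1/2})'-(f^{1/2})'}_w\to0$ in probability. In particular, substituting $(\hat\theta,\hat f)$ in $\CI_n$ gives a consistent estimator of it.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:cons}, $\hat\theta$ is interior with probability tending to one. It maximizes $\theta\mapsto Q_\theta g_{\hat\theta}$, so $U_{\hat\theta}(g_{\hat\theta})=0$. Parts (a) and (b) of Lemma~\ref{l:lin} give $r=O_p(n^{-1/2}\lambda^{-1/6}\log n)$. Therefore
\[
n^{-1/2}r/\lambda=O_p\{(n\lambda^{7/6})^{-1}\log n\}=o_p(1).
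\]
Parts (a) and (d) now give $0=\Delta_n-\CI_n(\hat\theta-\theta_0)+o_p(r)$. As $\Delta_n=O_p(n^{-1/2})$, we get $r=O_p(n^{-1/2})$ and the expansion in (i). The $C_i$ are bounded, so Lindeberg's theorem gives the normal limit.

For (ii), let $\theta_t=\theta_0+t(\hat\theta-\theta_0)$. The function $t\mapsto M_n(\theta_t)$ is Lipschitz. At $t_0$ it is touched from below by the differentiable function $t\mapsto Q_{\theta_t}g_{\theta_{t_0}}-\lambda J(g_{\theta_{t_0}})/2$. So its derivative is $(\hat\theta-\theta_0)^TU_{\theta_t}(g_{\theta_t})$ almost everywhere. Lemma~\ref{l:lin} holds along every random sequence, and thus uniformly in $t$. It follows that
\[
2n\{M_n(\hat\theta)-M_n(\theta_0)\}=2n\int_0^1(\hat\theta-\theta_0)^T\{\Delta_n-t\CI_n(\hat\theta-\theta_0)\}\,dt+o_p(1)=n\Delta_n^T\CI_n^{-1}\Delta_n+o_p(1).
\]

For (iii), $\hat f$ is the image of $e^{g_{\hat\theta}}$ under the map $x\mapsto\bar b+e^{\bar\tau}x$, where $|\bar b|+|\bar\tau|=O_p(n^{-1/2})$. Apply Theorem~\ref{t:score}(i), and note that $\ell\sqrt f=(2(\sqrt f)',\sqrt f+2x(\sqrt f)')^T$.
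\end{proof}

\begin{cor}
Suppose Assumptions~\ref{a:f} and~\ref{a:lam} hold. In the two sample location-scale model, let $\theta_0=(\mu,\sigma)$ be interior to a compact convex subset of $\R\times(0,\infty)$, and let the sample sizes $n_1,n_2$ have a ratio bounded away from zero and infinity. Then, in distribution,
\[
(n_1n_2/n)^{1/2}(\hat\mu-\mu,\ \hat\sigma-\sigma)^T\to N(0,\sigma^2\CI^{-1}).
\]
In linear regression, let $\Theta$ be as in Assumption~\ref{a:smooth}, and let the covariates be bounded, with covariance matrix tending to a positive definite $\Sigma$. Then $n^{1/2}(\hat\theta-\theta_0)\to N(0,\{\Sigma\int f'^2/f\}^{-1})$ in distribution.
\end{cor}

Our last result concerns the nonparametric component when the true log density has finite penalty.

\begin{theorem}\label{t:rate}
Under Assumptions~\ref{a:f} to~\ref{a:lam}, if $\log f\in\CH$, then
\[
H^2(\hat f,f)=O_p(\lambda+n^{-1}\lambda^{-1/4}).
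\]
\end{theorem}

\begin{remark}\rm
The choice $\lambda=n^{-4/5}$ satisfies Assumption~\ref{a:lam}. It gives the rate $n^{-4/5}$, which is the minimax rate for two derivatives even on a bounded interval (Tsybakov, 2009). So one fit is efficient for $\theta$ and rate optimal for $f$. The proof also applies when there is no parameter $\theta$. It then gives the rate of Silverman's cubic spline estimator on the real line.
\end{remark}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{l:exist}}
Let $\int e^g=1$. From any point $x$, move a distance $t$ in a direction in which the tangent to $g$ is nondecreasing. The value of $g$ is then at least $g(x)-J(g)^{1/2}t^{3/2}$. Integrating gives $\sup g\le C+\frac13\log J(g)$. So along a minimizing sequence, $J(g)$ and $\sup g$ are bounded above, and $g$ is bounded at the atoms of $Q$. The slope at an atom is then bounded as well. A subsequence converges locally uniformly, with second derivatives converging weakly. By Fatou's lemma the limit minimizes $-Qg+\log\int e^g+\lambda J(g)/2$. This functional is strictly convex modulo constants, which gives uniqueness.

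Variations with compact support give $\lambda v''=Q-q$, so $v'$ has bounded variation. To the right of the support of $Q$, $v$ is strictly concave and square integrable. Hence $v<0$ there, and $v$ and $v'$ tend to zero. Thus $g$ is concave there, and integrability forces $q$ to decay exponentially. The formulas $\lambda v'(x)=\int_x^\infty q$ and $\lambda v(x)=-\int_x^\infty(y-x)q(y)\,dy$ give the remaining claims. The left tail is symmetric. \qed

\subsection*{Proof of Lemma~\ref{l:emp}}
The measure $\nu_\theta$ has total mass zero. So $\nu_\theta\varphi=-\int F_\theta\varphi'$, where $F_\theta(x)=\nu_\theta(-\infty,x]$. We have $\jx^\alpha F_\theta=n^{-1}\sum_i\{Y_i(\theta)-\E Y_i(\theta)\}$, where
\[
Y_i(\theta)(x)=c_i(\theta)\jx^\alpha\big(1_{\{T_iZ_i\le x\}}-1_{\{0\le x\}}\big).
\]
Since $2\alpha+1=\kappa$,
\[
\norm{Y_i(\theta)}^2\lesssim\langle Z_i\rangle^\kappa,\qquad\norm{Y_i(\theta)-Y_i(\theta')}^2\lesssim|\theta-\theta'|\langle Z_i\rangle^\kappa .
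\]
Symmetrize with random signs $\epsilon_i$, and condition on the $Z_i$. For fixed vectors $y_i$ in a Hilbert space, $\norm{\sum_i\epsilon_iy_i}$ has sub-Gaussian norm at most $C(\sum_i\norm{y_i}^2)^{1/2}$ (Ledoux and Talagrand, 1991, Chapter~4). The set $\Theta$ has a finite entropy integral for the metric $|\theta-\theta'|^{1/2}$. Dudley's chaining bound therefore gives
\[
\E\sup_\theta\norm{\jx^\alpha F_\theta}\lesssim n^{-1}\E\Big(\sum_i\langle Z_i\rangle^\kappa\Big)^{1/2}\lesssim n^{-1/2}.
\]
This proves \eqref{e1}.

For \eqref{e2}, it suffices to consider $I\subset[-n,n]$. Indeed, with probability tending to one no residual lies outside $[-n,n]$, and $p_\theta$ puts mass $O(n^{-4})$ there. Round $\theta$ and the endpoints of $I$ to grids of mesh $n^{-3}$. The indicator of $\{T_iZ_i\in I\}$ can then change only if the residual at the rounded $\theta$ lies within $O(n^{-2})$ of a rounded endpoint. This event has probability $O(n^{-2})$, because $f$ is bounded. Apply Bernstein's inequality to the rounded intervals and to these neighborhoods of their endpoints. A union bound over the polynomially many cases gives \eqref{e2}. \qed

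\subsection*{Proof of Lemma~\ref{l:cons}}
The difference $M_n(\theta)-M_n(\theta')$ lies between $(Q_\theta-Q_{\theta'})g_{\theta'}$ and $(Q_\theta-Q_{\theta'})g_\theta$. By Lemma~\ref{l:slope}, both fits have slope $O(\lambda^{-1/3})$. So $M_n$ is Lipschitz.

The integral $\int f\log f$ is finite, since $f$ is bounded and has a second moment. Given $\epsilon>0$ and $R$, choose $0\le\phi\in C_c^\infty$ with $\phi\ge f$ on $[-R,R]$ and $\int\phi\le1+\epsilon$. Then $\log(\phi+\epsilon/w)\in\CH$. Use its normalized version as a competitor, and let $n\to\infty$, $R\to\infty$ and $\epsilon\to0$ in turn. This gives
\[
M_n(\hat\theta)\ge M_n(\theta_0)\ge\int f\log f-o_p(1).
\]
On the other hand, \eqref{e1} and Lemma~\ref{l:slope} give, uniformly in $\theta$,
\[
M_n(\theta)\le\int g_\theta p_\theta+O_p(n^{-1/2}\lambda^{-1/3})\le\int p_\theta\log p_\theta+o_p(1).
\]
Because $\sum_i\tau_i=0$,
\[
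\int p_\theta\log p_\theta=\int f\log f-\frac1n\sum_i\KL(f_i,p_\theta).
\]
By Pinsker's inequality, $n^{-2}\sum_{i,j}\int|f_i-f_j|\to0$ in probability at $\theta=\hat\theta$. The $\beta_i$ lie in a fixed compact set, on which the map $\beta_i\mapsto f_i\in L^1$ is continuous and one-to-one. Hence
\[
\frac2n\sum_i|\beta_i|^2=\frac1{n^2}\sum_{i,j}|\beta_i-\beta_j|^2\to0,
\]
and Assumption~\ref{a:id} gives consistency. \qed

\subsection*{Proof of Theorem~\ref{t:rate}}
Let $h_0=\log f$, $g=g_{\hat\theta}$, $q=e^g$ and $u=g-h_0$. Write $P$ for the law of $Z_1$ and $P_n=Q_{\theta_0}$. By \eqref{euler} with $\varphi=u$, we have $\KL(q,f)+\lambda\int g''u''=Q_{\hat\theta}u$. Hence
\[
\KL(q,f)+\tfrac\lambda2J(u)\le Q_{\hat\theta}u+\tfrac\lambda2J(h_0).
\]
As in the proof of Lemma~\ref{l:lin}(d), $\norm u_*\lesssim J(u)^{1/2}+o_p(1)$. So Lemma~\ref{l:lin}(c) and Theorem~\ref{t:eff}(i) give $Q_{\hat\theta}u\le P_nu+\lambda J(u)/4+O_p(n^{-1})$. Since $Pe^u=1$, it suffices to prove that
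\begin{equation}\label{goal}
P_nu-P(e^u-1)\le\tfrac\lambda4J(u)+O_p(n^{-1}\lambda^{-1/4}+n^{-4/5}).
\end{equation}
Indeed, $n^{-4/5}\lesssim\lambda+n^{-1}\lambda^{-1/4}$ and $H^2(q,f)\le\KL(q,f)$. Also $H(\hat f,f)\le H(q,f)+O_p(n^{-1/2})$, by \eqref{dqm} and the affine invariance of $H$.

We use cells whose length is the local bandwidth $(\lambda/f)^{1/4}$ suggested by Silverman (1984). Fix $\gamma\in(1/(1+\kappa),1/5)$. H\"older's inequality gives $\int f^\gamma<\infty$, and so $\int f^{1/4}<\infty$. Choose $\omega>0$ so small that $\gamma+\omega<1/5$ and $(1-2\omega)(1-\gamma)>4/5$. Put $\epsilon_n=n^{-1+2\omega}$. Cover the compact set $\{f\ge\epsilon_n\}$ from left to right by disjoint half-open intervals $I$. Each starts at the first uncovered point $x$ of this set and has length $\min[n^{-\omega},\{\lambda/f(x)\}^{1/4}]$.

If $|h_0'(x)|=a$, then $|h_0'|\ge a/2$ within distance $a^2/\{4J(h_0)\}$ of $x$. Since $h_0$ is bounded above, it follows that $|h_0'|^3\lesssim1+|h_0|$. Thus, for large $n$, $f$ varies by a factor of at most two on each cell. Consequently
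\[
P(I)|I|^3\lesssim\lambda,\qquad nP(I)\gtrsim n^\omega,
\]
and the number of cells satisfies
\[
N\lesssim\int_{\{f\ge\epsilon_n/2\}}\{n^\omega+(f/\lambda)^{1/4}\}\lesssim n^{1/5}+\lambda^{-1/4}.
\]

Let $\xi_I=\sup_{I'\subset I}|(P_n-P)(I')|/P(I)$, where $I'$ ranges over subintervals. By \eqref{e2}, $\max_I\xi_I=o_p(1)$. The Dvoretzky--Kiefer--Wolfowitz inequality, applied conditionally on the number of observations in $I$, gives $\E\xi_I^2\lesssim1/\{nP(I)\}$. Put $J_I=\int_Iu''^2$. Subtracting a tangent line from $u$ shows that
\[
\inf_I|u|+\int_I|u'|\lesssim|I|^{-1}\int_I|u|+|I|^{3/2}J_I^{1/2}.
\]
By \eqref{cell}, therefore,
\[
(P_n-P)(u1_I)\lesssim\xi_I\big[P(|u|1_I)+\{\lambda P(I)J_I\}^{1/2}\big].
\]
For $0\le a\le1/2$ and all real $t$, we have $a|t|\le e^t-1-t+a^2$. Hence, with probability tending to one, every cell satisfies
\[
P_n(u1_I)-P\{(e^u-1)1_I\}\le\tfrac\lambda4J_I+C\xi_I^2P(I).
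\]
The sum of the last terms is $O_p(N/n)$.

Outside the cells we have $f<\epsilon_n$, $-(e^u-1)\le1$, and $u\le\log\sup q+\log(1/f)$, where $\sup q=O_p(1)$. The contribution of this region to the left side of \eqref{goal} is therefore at most
\[
O_p(1)\int_{\{f<\epsilon_n\}}f\log(1/f)=O_p(\epsilon_n^{1-\gamma}\log n)=o_p(n^{-4/5}).
\]
This proves \eqref{goal}. \qed

\section*{References}
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Beran, R. (1974). Asymptotically efficient adaptive rank estimates in location models. \emph{Ann. Statist.} 2, 63--74.

Bickel, P. J. (1982). On adaptive estimation. \emph{Ann. Statist.} 10, 647--671.

Cheng, G. and Shang, Z. (2015). Joint asymptotics for semi-nonparametric regression models with partially linear structure. \emph{Ann. Statist.} 43, 1351--1390.

Cox, D. D. (1985). A penalty method for nonparametric estimation of the logarithmic derivative of a density function. \emph{Ann. Inst. Statist. Math.} 37, 271--288.

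Cox, D. D. and O'Sullivan, F. (1990). Asymptotic analysis of penalized likelihood and related estimators. \emph{Ann. Statist.} 18, 1676--1695.

Ding, Y. and Nan, B. (2011). A sieve M-theorem for bundled parameters in semiparametric models, with application to the efficient estimation in a linear model for censored data. \emph{Ann. Statist.} 39, 3032--3061.

D\"umbgen, L., Samworth, R. and Schuhmacher, D. (2011). Approximation by log-concave distributions, with applications to regression. \emph{Ann. Statist.} 39, 702--730.

Eggermont, P. P. B. and LaRiccia, V. N. (1999). Optimal convergence rates for Good's nonparametric maximum likelihood density estimator. \emph{Ann. Statist.} 27, 1600--1615.

Gu, C. and Qiu, C. (1993). Smoothing spline density estimation: theory. \emph{Ann. Statist.} 21, 217--234.

H\'ajek, J. and \v Sid\'ak, Z. (1967). \emph{Theory of Rank Tests}. Academic Press.

Huang, J. Z. and Su, Y. (2021). Asymptotic properties of penalized spline estimators in concave extended linear models: rates of convergence. arXiv:2105.06367.

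Jin, K. (1992). Empirical smoothing parameter selection in adaptive estimation. \emph{Ann. Statist.} 20, 1844--1874.

Laha, N. (2021). Adaptive estimation in symmetric location model under log-concavity constraint. \emph{Electron. J. Statist.} 15, 2939--3014.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Mammen, E. and van de Geer, S. (1997). Penalized quasi-likelihood estimation in partial linear models. \emph{Ann. Statist.} 25, 1014--1035.

Park, B. U. (1990). Efficient estimation in the two-sample semiparametric location-scale model. \emph{Probab. Theory Related Fields} 86, 21--39.

Potgieter, C. J. and Lombard, F. (2012). Nonparametric estimation of location and scale parameters. \emph{Comput. Statist. Data Anal.} 56, 4327--4337.

Schick, A. (1993). On efficient estimation in regression models. \emph{Ann. Statist.} 21, 1486--1521.

Shen, X. (1997). On methods of sieves and penalization. \emph{Ann. Statist.} 25, 2555--2591.

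Shi, J., Yu, J., Liu, A. and Wang, Y. (2019). Smoothing spline semiparametric density models. arXiv:1901.03269.

Silverman, B. W. (1982). On the estimation of a probability density function by the maximum penalized likelihood method. \emph{Ann. Statist.} 10, 795--810.

Silverman, B. W. (1984). Spline smoothing: the equivalent variable kernel method. \emph{Ann. Statist.} 12, 898--916.

Stein, C. (1956). Efficient nonparametric testing and estimation. \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.} 1, 187--195.

Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} 3, 267--284.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\end{document}
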